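\documentclass[12pt,a4paper,leqno]{article}

\usepackage{amssymb}
\usepackage[centertags]{amsmath}
\usepackage{amsthm}

\numberwithin{equation}{section}
\swapnumbers
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem*{MainT}{Main Theorem}

\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Ex}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\M}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}

\begin{document}

\title{Random complex zeroes:\\ asymptotic normality by resampling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Sodin and Tsirelson that smooth
linear statistics of zeroes are asymptotically normal for the elliptic,
flat and hyperbolic Gaussian analytic functions. The proof resamples
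the function at one point and at two points, and then uses Taylor's
formula and H\"older's inequality.
\end{abstract}

\section*{Introduction and the main result}

The sphere, the plane and the hyperbolic plane each carry a
one-parameter family of Gaussian analytic functions whose zeroes have an
isometry invariant distribution; see \cite{ST} for their geometry and
history. We treat the three families together, by means of an index $K$:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{|c|c|c|c|} \hline
\text{Model} & K & \text{Domain } \M & \text{Parameter} \\ \hline
\text{Elliptic} & 1 & \C\cup\{\infty\} & L=1,2,\dots \\
\text{Flat} & 0 & \C & L>0 \\
\text{Hyperbolic} & -1 & \D=\{|z|<1\} & L>0 \\ \hline
\end{array}
\]
The random function is
\begin{equation}\label{psi}
\psi_L(z)=\sum_{k\ge0}\zeta_k
 \sqrt{\frac{L(L-K)\dots(L-(k-1)K)}{k!}}\;z^k ,
\end{equation}
where the $\zeta_k$ are independent and have the standard complex
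Gaussian law $\cN_\C(0,1)$, with density $\pi^{-1}e^{-|z|^2}$. In the
elliptic case the sum stops at $k=L$. With $m$ denoting Lebesgue
measure, the invariant measure and the invariant Laplacian on $\M$ are
\[
dm^*=(1+K|z|^2)^{-2}\,dm, \qquad \Delta^*=(1+K|z|^2)^2\Delta .
\]

Fix a real $C^2$-function $h$ on $\M$ with compact support (on the
sphere, any real $C^2$-function), such that $\Delta^*h\not\equiv0$. Its
\emph{linear statistic} is
\[
Z_L(h)=\sum_{z:\,\psi_L(z)=0}h(z).
\]

\begin{MainT}[Sodin and Tsirelson \cite{ST}]
In all three models, $\Ex Z_L(h)=\frac L\pi\int_\M h\,dm^*$. As
$L\to\infty$,
\begin{equation}\label{var}
\Var Z_L(h)=\frac{\kappa+o(1)}L\,\|\Delta^*h\|^2_{L^2(m^*)},
\qquad \kappa=\frac1{16\pi}\sum_{n\ge1}\frac1{n^3},
\end{equation}
and the law of
\[
\frac{\sqrt L}{\sqrt\kappa\,\|\Delta^*h\|_{L^2(m^*)}}
\left(Z_L(h)-\frac L\pi\int_\M h\,dm^*\right)
\]
tends weakly to $\cN(0,1)$.
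\end{MainT}

As in \cite{ST}, Green's formula turns the centered statistic into an
integral of $\log|w|$, where $w$ is $\psi_L$ normalized to have variance
one. Our proof differs in how this integral is shown to be nearly
Gaussian. Replace the value $w(s)$ by a fresh copy, and adjust the rest
of $w$ by linear regression. The new process has the same law as $w$, is
\emph{exactly} independent of $w(s)$, and is close to $w$ away from $s$.
The same can be done at two points. These two couplings give Stein's
identity $\Ex Yf(Y)\approx\Var Y\cdot\Ex f'(Y)$ for the integral $Y$ in a
few lines. Section~1 carries this out for a general Gaussian process.
Section~2 applies the result to \eqref{psi} and computes the variance.

\medskip\noindent\textsc{Earlier proofs.}
Sodin and Tsirelson expand the logarithm in Wick polynomials, truncate
the expansion, and find the asymptotics of all moments by counting
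diagrams. Their criterion, which allows functions other than the
logarithm, was applied to line bundles by Shiffman and Zelditch
\cite{SZ10}, and Guo \cite{Guo} has recently extended the diagram method
to higher codimension. For the flat model, Tsirelson \cite{Ts} deduced
asymptotic normality from a moderate deviations theorem for splittable
random fields. Nazarov and Sodin, also for the flat model, used
Bernstein's blocks together with an almost independence theorem
\cite{NS11}, and cumulants together with clustering of the $k$-point
functions \cite{NS12}; they also reach test functions that are not
smooth. Once the chaos expansion is truncated, the fourth moment theorem
can replace the count of diagrams, as in the work of Buckley and Nishry
\cite{BN} on the number of zeroes in a hyperbolic disk. Second order
Poincar\'e inequalities \cite{NPR} offer another general route, but they
call for smoothing the logarithm, whose gradient is not square
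integrable.

The proof below needs no orthogonal expansion, no truncation or
smoothing, no decomposition into blocks, and no moment of order higher
than three. It passes to the limit only once, and so it also gives a
rate of convergence (see the remark at the end).

\medskip\noindent\textsc{Sources of the method.}
The approximate identity is Stein's \cite{St}, and its use as a
differential equation for the characteristic function is due to
Tikhomirov \cite{Ti}. Removing first the dependence on one summand and
then the dependence on a pair is the scheme of Barbour, Karo\'nski and
Ruci\'nski \cite{BKR}; our first step is a Stein coupling in the sense of
Chen and R\"ollin \cite{CR}. Resampling of independent coordinates is the
basis of Chatterjee's method \cite{Ch}. A finite rank Gaussian coupling
appears in \cite{Guo}, where it transfers an already proved limit theorem
to conditioned sections. What we add is the observation that resampling
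the \emph{values} of $w$ supplies the exact independence which the scheme
requires, and that the singularity of the logarithm then costs only a
H\"older exponent. The covariance formula of Lemma~\ref{lem:cov} is known
\cite{SZ08,NS11}, and the value of $\kappa$ goes back to Forrester and
Honner \cite{FH}. We prove both.

\section{Asymptotic normality for the logarithm of a Gaussian process}

\subsection{The result}

Let $T\subset\C$ be open, and let $w(t)$, $t\in T$, be a process whose
values lie in the closed complex linear span of the $\zeta_k$. Recall
that in this span, orthogonal families of random variables are
independent. We assume that $\Ex|w(t)|^2=1$, so that
$w(t)\sim\cN_\C(0,1)$, and that the sample paths and the correlation
function
\[
\rho(s,t)=\Ex\, w(s)\overline{w(t)}
\]
are continuous. Given a finite signed measure $\nu$ on $T$, put
\[
U(t)=\log|w(t)|-\Ex\log|\zeta_0|,\qquad Y=\int_T U\,d\nu .
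\]
We write $\|\cdot\|_p$ for the $L^p$-norm of a random variable, and $C$
for numerical constants that may change from line to line. The variables
$U(t)$ are centered and identically distributed, and $\|U(t)\|_3\le C$.
Hence $\Ex Y=0$ and $\|Y\|_3<\infty$. The decay of correlations is
measured by
\begin{equation}\label{eps}
\eps=\sup_{s\in T}\int_T
 \frac{|\rho(s,t)|^{1/3}}{(1-|\rho(s,t)|^2)^{1/6}}\,d|\nu|(t).
\end{equation}

\begin{theorem}\label{thm}
Suppose that $\eps<\infty$, and let $\sigma^2=\Var Y$. Then for every
$\la\in\R$,
\[
\bigl|\Ex e^{i\la Y}-e^{-\sigma^2\la^2/2}\bigr|
 \le C|\la|^3\,|\nu|(T)\,\eps^2 .
\]
\end{theorem}

\subsection{Continuity of the logarithm}

\begin{lemma}\label{lem:log}
If each of $\xi$ and $\eta$ has the law $\cN_\C(0,1)$, then
\[
\bigl\|\log|\xi|-\log|\eta|\bigr\|_3\le C\,\|\xi-\eta\|_3^{1/3}.
\]
\end{lemma}

\begin{proof}
For $x\ge1$ we have $(\log x)^3\le6(x-1)$. Taking for $x$ the larger of
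$|\xi/\eta|$ and $|\eta/\xi|$ gives
\[
\bigl|\log|\xi|-\log|\eta|\bigr|^3
 \le6\,|\xi-\eta|\,\bigl(|\xi|^{-1}+|\eta|^{-1}\bigr).
\]
Now use H\"older's inequality with exponents $3$ and $3/2$. The norm
$\|1/\xi\|_{3/2}=\|1/\eta\|_{3/2}$ is finite, since $|z|^{-3/2}$ is
locally integrable in the plane.
\end{proof}

\subsection{Resampling}

Let $\eta,\eta_1,\eta_2$ be $\cN_\C(0,1)$ variables, independent of each
other and of $w$. For $s,t\in T$ with $|\rho(s,t)|<1$, orthonormalize the
pair $w(s),w(t)$:
\[
\xi_1=w(s),\qquad
\xi_2=\frac{w(t)-\rho(t,s)w(s)}{\sqrt{1-|\rho(s,t)|^2}} .
\]
The regression coefficients $a_j(v)=\Ex\,w(v)\overline{\xi_j}$ satisfy
\begin{equation}\label{a}
a_1(v)=\rho(v,s),\qquad
|a_2(v)|\le\frac{|\rho(v,s)|+|\rho(v,t)|}{\sqrt{1-|\rho(s,t)|^2}} .
\end{equation}
Define two new processes, the first of which does not involve $t$:
\[
w^s=w+a_1\,(\eta-\xi_1),\qquad
w^{s,t}=w+a_1\,(\eta_1-\xi_1)+a_2\,(\eta_2-\xi_2).
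\]
Let $U^s,Y^s$ and $U^{s,t},Y^{s,t}$ be built from them as $U,Y$ are built
from $w$.

\begin{lemma}\label{lem:res}
\textup{(a)} Both $w^s$ and $w^{s,t}$ have the law of $w$. The process
$w^s$ is independent of $w(s)$, and $w^{s,t}$ is independent of the
triple $(w(s),w(t),\eta)$.

\textup{(b)} We have $\|U(t)-U^s(t)\|_3\le C|\rho(s,t)|^{1/3}$, and
\[
\|Y-Y^s\|_3\le C\eps,\qquad
\|Y-Y^{s,t}\|_3\le\frac{C\eps}{(1-|\rho(s,t)|^2)^{1/6}} .
\]
\end{lemma}

\begin{proof}
(a) The values of $w_0=w-a_1\xi_1-a_2\xi_2$ are orthogonal to $\xi_1$ and
$\xi_2$. Therefore $w_0,\xi_1,\xi_2,\eta,\eta_1,\eta_2$ are independent,
and the claims about $w^{s,t}$ can be read off from
\[
w=w_0+a_1\xi_1+a_2\xi_2,\qquad w^{s,t}=w_0+a_1\eta_1+a_2\eta_2 .
\]
For $w^s$, argue in the same way with $\xi_1$ alone.

(b) By (a) and Lemma~\ref{lem:log}, for every $v\in T$,
\begin{align*}
\|U(v)-U^s(v)\|_3&\le C|a_1(v)|^{1/3},\\
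\|U(v)-U^{s,t}(v)\|_3&\le C\bigl(|a_1(v)|^{1/3}+|a_2(v)|^{1/3}\bigr).
\end{align*}
Insert \eqref{a} and integrate against $d|\nu|(v)$, using Minkowski's
inequality. By \eqref{eps}, the integrals of $|\rho(v,s)|^{1/3}$ and
$|\rho(v,t)|^{1/3}$ are at most $\eps$.
\end{proof}

\subsection{The approximate Stein identity}

Let $f:\R\to\C$ have a Lipschitz derivative, with Lipschitz constant $M$.
We show that
\begin{equation}\label{stein}
\bigl|\Ex\,Yf(Y)-\sigma^2\,\Ex f'(Y)\bigr|\le CM\,|\nu|(T)\,\eps^2 .
\end{equation}
Since $f$ grows at most quadratically, the third moment bounds justify
all the expectations and the uses of Fubini's theorem below. Fix
$s\in T$.

\medskip\noindent\textsc{One point.}
The centered variable $U(s)$ is independent of $Y^s$. Hence
$\Ex\,U(s)f(Y^s)=0$ and $\Ex\,U(s)Y^s=0$. By Taylor's formula,
\[
\bigl|f(Y)-f(Y^s)-(Y-Y^s)f'(Y)\bigr|\le M|Y-Y^s|^2 .
\]
Multiply by $U(s)$ and take expectations. With $G=U(s)(Y-Y^s)$, we get
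$\Ex G=\Ex\,U(s)Y$ and
\begin{equation}\label{one}
\bigl|\Ex\,U(s)f(Y)-\Ex\,Gf'(Y)\bigr|
 \le M\,\|U(s)\|_3\,\|Y-Y^s\|_3^2\le CM\eps^2 .
\end{equation}

\medskip\noindent\textsc{Two points.}
Write $G=\int_T G_t\,d\nu(t)$, where $G_t=U(s)\bigl(U(t)-U^s(t)\bigr)$.
As $\eps<\infty$, we have $|\rho(s,t)|<1$ for $|\nu|$-almost every $t$.
For such $t$, the variable $G_t$ is a function of $(w(s),w(t),\eta)$. So
it is independent of $Y^{s,t}$, which has the law of $Y$. Consequently,
\begin{align*}
\bigl|\Ex\,G_tf'(Y)-\Ex G_t\cdot\Ex f'(Y)\bigr|
 &=\bigl|\Ex\,G_t\bigl(f'(Y)-f'(Y^{s,t})\bigr)\bigr|\\
 &\le M\,\|U(s)\|_3\,\|U(t)-U^s(t)\|_3\,\|Y-Y^{s,t}\|_3\\
 &\le CM\eps\,\frac{|\rho(s,t)|^{1/3}}{(1-|\rho(s,t)|^2)^{1/6}} .
\end{align*}
Integration in $t$ gives
\begin{equation}\label{two}
\bigl|\Ex\,Gf'(Y)-\Ex G\cdot\Ex f'(Y)\bigr|\le CM\eps^2 .
\end{equation}

\medskip
Adding \eqref{one} and \eqref{two}, we find that for every $s$,
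\[
\bigl|\Ex\,U(s)f(Y)-\Ex\,U(s)Y\cdot\Ex f'(Y)\bigr|\le CM\eps^2 .
\]
Integration against $d\nu(s)$ now gives \eqref{stein}.

\subsection{End of the proof}

Let $\chi(x)=\Ex e^{ixY}$. For $f(y)=e^{ixy}$, inequality \eqref{stein}
reads
\[
|\chi'(x)+\sigma^2x\chi(x)|\le Cx^2\,|\nu|(T)\,\eps^2 .
\]
Since $\chi(0)=1$,
\[
\chi(\la)-e^{-\sigma^2\la^2/2}
 =\int_0^\la e^{-\sigma^2(\la^2-x^2)/2}
  \bigl(\chi'(x)+\sigma^2x\chi(x)\bigr)\,dx .
\]
The exponential under the integral is at most $1$, and
Theorem~\ref{thm} follows. \qed

\section{Asymptotic normality for the zeroes}

\subsection{From the zeroes to the logarithm}

Let $T=\M\setminus\{\infty\}$. For $K=0$, we read $(1+Kx)^{c/K}$ as
$e^{cx}$. By the binomial series,
$\Ex\,\psi_L(z)\overline{\psi_L(u)}=(1+Kz\bar u)^{L/K}$. So the process
\[
w(z)=\psi_L(z)\,(1+K|z|^2)^{-L/(2K)}
\]
satisfies the assumptions of Section~1.1. Put $\Theta=\Delta^*h$; this is
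a continuous function with compact support in $\M$.

In the sense of distributions, $\frac1{2\pi}\Delta\log|\psi_L|$ is the
counting measure of the zeroes, while
$\Delta\log(1+K|z|^2)^{L/(2K)}=2L(1+K|z|^2)^{-2}$. Therefore
\begin{equation}\label{green}
Z_L(h)-\frac L\pi\int_\M h\,dm^*=\frac1{2\pi}\int_T\log|w|\,\Theta\,dm^*
\end{equation}
whenever $h$ has compact support in $T$. In the elliptic case, the map
$z\mapsto1/z$ preserves $m^*$ and $\Delta^*$, and it turns $|w|$ into the
same expression with the coefficients $\zeta_k$ in reverse order. Thus
\eqref{green} also holds if $h$ vanishes near $0$ (almost surely
$\zeta_L\ne0$, so there is no zero at $\infty$). By a partition of unity,
it holds for every $h$.

Since $\int\Theta\,dm^*=0$, we may replace $\log|w|$ by $U$ in
\eqref{green}. This gives the formula for $\Ex Z_L(h)$, and shows that
\begin{equation}\label{Y}
Y=\sqrt L\,\bigl(Z_L(h)-\Ex Z_L(h)\bigr)\qquad\text{for}\qquad
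d\nu=\frac{\sqrt L}{2\pi}\,\Theta\,dm^* .
\end{equation}

\subsection{Estimating the error}

Fix $z\in T$. The isometry $u=g_z(v)=(z+v)/(1-K\bar zv)$ of $\M$ sends
$0$ to $z$ and preserves $m^*$. From the identities
\[
1+K\bar zu=\frac{1+K|z|^2}{1-K\bar zv},\qquad
1+K|u|^2=\frac{(1+K|z|^2)(1+K|v|^2)}{|1-K\bar zv|^2}
\]
(or directly, if $K=0$) we get
\[
r:=|\rho(z,u)|^2=(1+K|v|^2)^{-L/K}.
\]
Use $r\in(0,1)$ and $\theta=\arg v$ as coordinates for $u$. Since
$|dr|/r=L\,d|v|^2/(1+K|v|^2)$ and $(1+K|v|^2)^{-1}=r^{K/L}$, we have
\begin{equation}\label{polar}
dm^*(u)=\frac\pi L\,r^{K/L}\,\frac{dr}r\,\frac{d\theta}{2\pi}.
\end{equation}
For $L\ge12$ we have $r^{K/L}\le r^{-1/12}$, and so
\[
\eps\le\frac{\sup|\Theta|}{2\sqrt L}
 \int_0^1\frac{r^{1/6}}{(1-r)^{1/6}}\,r^{-1/12}\,\frac{dr}r
 \le\frac{C\sup|\Theta|}{\sqrt L}.
\]
Also $|\nu|(T)\le\sqrt L\,\|\Theta\|_{L^1(m^*)}$. Hence
\begin{equation}\label{error}
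|\nu|(T)\,\eps^2\le
 \frac{C\,\|\Theta\|_{L^1(m^*)}\sup|\Theta|^2}{\sqrt L}\longrightarrow0 .
\end{equation}

\subsection{The variance}

\begin{lemma}\label{lem:cov}
$\Cov(U(z),U(u))=F(|\rho(z,u)|^2)$, where
$F(r)=\frac14\sum_{n\ge1}r^n/n^2$.
\end{lemma}

\begin{proof}
Put $\xi=w(z)$, $\eta=w(u)$ and $r=|\rho(z,u)|^2$. For $a,b\ge0$, the
Gaussian integral $\Ex e^{-a|\xi|^2-b|\eta|^2}$ equals
$1/\det(I+\operatorname{diag}(a,b)R)$, where $R$ is the covariance matrix
of $(\xi,\eta)$. The determinant is $(1+a)(1+b)-abr$. In the variables
$x=a/(1+a)$ and $y=b/(1+b)$, this gives
\[
\Cov\bigl(e^{-a|\xi|^2},e^{-b|\eta|^2}\bigr)
 =(1-x)(1-y)\,\frac{rxy}{1-rxy}.
\]
Now $\log|\xi|^2=\int_0^\infty(e^{-a}-e^{-a|\xi|^2})\,da/a$, and likewise
for $\eta$. The integrand does not change sign as $a$ varies, and the
logarithms are square integrable, so Fubini's theorem applies. Since
$da/a=dx/(x(1-x))$, we obtain
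\[
\Cov\bigl(\log|\xi|^2,\log|\eta|^2\bigr)
 =\int_0^1\!\!\int_0^1\frac{r\,dx\,dy}{1-rxy}
 =\sum_{n\ge1}\frac{r^n}{n^2}. \qedhere
\]
\end{proof}

By \eqref{Y}, Lemma~\ref{lem:cov} and \eqref{polar},
\[
\sigma^2=\frac1{4\pi}\int_T\Theta(z)
 \int_0^1F(r)\,\Theta_L(z,r)\,r^{K/L}\,\frac{dr}r\;dm^*(z),
\]
where $\Theta_L(z,r)$ is the average of $\Theta(g_z(v))$ over the circle
$(1+K|v|^2)^{-L/K}=r$. For fixed $r$, this circle shrinks to $0$ as
$L\to\infty$, so $\Theta_L(z,r)\to\Theta(z)$. As $F(r)\le r$, the
integrand is dominated by $|\Theta(z)|\,r^{-1/2}\sup|\Theta|$ for
$L\ge2$. Therefore
\[
\lim_{L\to\infty}\sigma^2
 =\frac1{4\pi}\int_0^1F(r)\,\frac{dr}r\cdot\|\Theta\|^2_{L^2(m^*)}
 =\kappa\,\|\Theta\|^2_{L^2(m^*)},
\]
which is \eqref{var}. Together with Theorem~\ref{thm} and \eqref{error},
this shows that
\[
\lim_{L\to\infty}\Ex e^{i\la Y}
 =\exp\bigl(-\tfrac12\kappa\,\|\Theta\|^2_{L^2(m^*)}\,\la^2\bigr)
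 \qquad\text{for all }\la\in\R .
\]
In view of \eqref{Y}, L\'evy's continuity theorem completes the proof of
the Main Theorem. \qed

\medskip\noindent\textbf{Remark.}
By Stein's lemma \cite[Lemma~2.4]{CGS}, the Wasserstein distance $W_1$
from the law of a variable $X$ to $\cN(0,1)$ is at most the supremum of
$|\Ex\,Xf(X)-\Ex f'(X)|$ over all $f$ whose derivative is $2$-Lipschitz.
For $X=Y/\sigma$, inequality \eqref{stein} bounds this supremum by
$C|\nu|(T)\eps^2/\sigma^3$. Hence, in all three models, the law of
$(Z_L(h)-\Ex Z_L(h))/\sqrt{\Var Z_L(h)}$ is within Wasserstein distance
$O(L^{-1/2})$ of $\cN(0,1)$, with a constant depending on $h$.

\end{document}
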